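\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{que}[thm]{Question}
\newtheorem{exm}[thm]{Example}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{nota}[thm]{Notation}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\filt}{filt}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\rad}{rad}
\newcommand{\GP}{\mathscr{GP}}
\newcommand{\GI}{\mathscr{GI}}
\newcommand{\X}{\mathscr{X}}
\newcommand{\Y}{\mathscr{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
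\newcommand{\lt}{\otimes^{\mathbf L}}

\begin{document}

\title{\Large\bf Tensor products of non-Gorenstein commutative algebras are not uniformly weakly Gorenstein}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Call a ring uniformly weakly Gorenstein if all its semi-Gorenstein-projective modules, finitely generated or not, are Gorenstein projective. Li showed that virtually Gorenstein Artin algebras have this property. We prove that it fails for the tensor product of any two non-Gorenstein finitely generated commutative algebras over any field. Hence such an algebra $A$ is Gorenstein if and only if $A\otimes_kA$ is uniformly weakly Gorenstein. We obtain a weakly Gorenstein algebra of dimension nine which is not uniformly weakly Gorenstein, and over which all the conditions defining a complete projective resolution are independent. We also characterize the uniformly weakly Gorenstein Artin algebras by a condition on one finitely generated module. Finally, we note that the Finitistic Dimension Conjecture fails for virtually Gorenstein algebras.
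\end{abstract}

\section{Introduction}

In what follows $k$ is an arbitrary field, $\Lambda$ is an Artin algebra and $D$ is its standard duality. Modules are right modules, and they need not be finitely generated. Complexes are indexed homologically. Tensor products of complexes are formed with direct sums, and Hom complexes with direct products.

Gorenstein homological algebra is built on the following class of modules.

\begin{defn}(\cite{ej1}).
A \emph{complete projective resolution} is an acyclic complex $X$ of projective modules such that $\Hom(X,Q)$ is acyclic for all projective $Q$. The cokernels of the differentials of such complexes are the \emph{Gorenstein projective} modules. They form the class $\GP$. The dual notion gives the class $\GI$ of \emph{Gorenstein injective} modules.
\end{defn}

\begin{defn}(cf.\ \cite{rz1}).
A module $M$ over a ring $R$ is \emph{semi-Gorenstein-projective} if $\Ext^i_R(M,Q)=0$ for all $i\geq1$ and all projective $Q$. It is \emph{torsionless} if it embeds in a product of copies of $R$.
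\end{defn}

The projective $\Lambda$-modules are exactly the direct summands of products of copies of $\Lambda$. So over an Artin algebra it suffices to take $Q=\Lambda$, as in \cite{rz1}.

Gorenstein projective modules are semi-Gorenstein-projective and torsionless. Ringel and Zhang \cite{rz1} call $\Lambda$ (right) \emph{weakly Gorenstein} when its finitely generated semi-Gorenstein-projective modules lie in $\GP$. We remove the finiteness assumption.

\begin{defn}
A ring is (right) \emph{uniformly weakly Gorenstein} if all its semi-Gorenstein-projective modules are Gorenstein projective.
\end{defn}

Theorem \ref{introchar}(3) explains the name. Following \cite{ber}, $\Lambda$ is \emph{virtually Gorenstein} if $\GP^\perp={}^\perp\GI$. Li \cite[Theorem 3.8]{li} proved that virtually Gorenstein Artin algebras are uniformly weakly Gorenstein. From this he obtained the Strong Nakayama Conjecture for arbitrary modules over these algebras. His theorem leads to the following question.

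\begin{que}\label{que}
Which algebras are uniformly weakly Gorenstein? In particular, does Li's theorem extend to all weakly Gorenstein Artin algebras?
\end{que}

The first semi-Gorenstein-projective modules outside $\GP$ were found by Jorgensen and \c{S}ega \cite{js}, and a smaller noncommutative example is due to Ringel and Zhang \cite{rz1}. Those modules are finitely generated. They live over specially designed algebras, whose relations involve a scalar of infinite multiplicative order. Concerning large modules, Kimura, Mifune, Otake and Takahashi \cite{kim} constructed a weakly Gorenstein commutative algebra which has non-projective Gorenstein projective modules, none of them finitely generated. That algebra is not virtually Gorenstein, but this fact does not decide Question \ref{que}.

Our main result (see Theorem \ref{main}) shows that no special relations are needed once large modules are allowed. Two arbitrary non-Gorenstein factors are enough.

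\begin{thm}\label{intromain}
Let $A$ and $B$ be finitely generated commutative $k$-algebras, neither of which is Gorenstein. Then $A\otimes_kB$ has a countably generated semi-Gorenstein-projective module which is not torsionless. In particular, $A\otimes_kB$ is not uniformly weakly Gorenstein.
\end{thm}

Tachikawa's First Conjecture predicts that a finite-dimensional algebra $A$ is self-injective as soon as the bimodule $A$ is semi-Gorenstein-projective. Theorem \ref{intromain} gives a criterion in terms of all semi-Gorenstein-projective bimodules (see Corollary \ref{env}).

\begin{cor}
A finitely generated commutative $k$-algebra $A$ is Gorenstein if and only if $A\otimes_kA$ is uniformly weakly Gorenstein.
\end{cor}

The second part of Question \ref{que} has a negative answer over every field (see Corollary \ref{indep} and Example \ref{nine}).

\begin{cor}
Let $\Lambda=k[x,y]/(x,y)^2\otimes_kk[z,w]/(z,w)^2$. Every finitely generated semi-Gorenstein-projective $\Lambda$-module is free. Nevertheless, for any $I,J\subseteq\mathbb Z$ there is a complex $X$ of projective $\Lambda$-modules such that $H_i(X)\neq0$ exactly for $i\in I$, and $H^j(\Hom_\Lambda(X,\Lambda))\neq0$ exactly for $j\in J$.
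\end{cor}

For the first part of the question we prove the following (see Theorem \ref{char}).

\begin{thm}\label{introchar}
The following conditions on an Artin algebra $\Lambda$ are equivalent.
\begin{itemize}
\item[$(1)$] $\Lambda$ is uniformly weakly Gorenstein.
\item[$(2)$] Every semi-Gorenstein-projective module is torsionless.
\item[$(3)$] There is an integer $n\geq1$ such that every module $M$ with $\Ext^i_\Lambda(M,\Lambda)=0$ for $1\leq i\leq n$ is torsionless.
\item[$(4)$] The syzygy $\Omega D\Lambda$ is a direct summand of a finite iterated extension of the modules $D\Lambda$ and $\Omega^{-i}\Lambda$ with $i\geq0$.
\end{itemize}
\end{thm}

The Finitistic Dimension Conjecture and Tachikawa's Second Conjecture were recently disproved in \cite{oa1} and \cite{oa2}. Using these results, we record in Proposition \ref{fdc} and Remark \ref{status} which of the classical conjectures hold for virtually Gorenstein algebras. The two Tachikawa conjectures for commutative algebras (see \cite[Introduction]{em}) concern finitely generated modules, and we do not settle them here.

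We end the introduction with some notation. For a class $\X$ of modules we write
\begin{itemize}
\item ${}^\perp\X=\{M:\Ext^1(M,X)=0\text{ for all }X\in\X\}$,
\item $\X^\perp=\{M:\Ext^1(X,M)=0\text{ for all }X\in\X\}$,
\item $\filt\X$ for the modules having a finite filtration with factors in $\X$,
\item $\add\X$ for the direct summands of finite direct sums of members of $\X$.
\end{itemize}

\noindent{\bf Thick classes.} A class of modules is \emph{thick} if it is closed under direct summands and contains the third term of a short exact sequence whenever it contains the other two. Over an Artin algebra, both $\GP^\perp$ and ${}^\perp\GI$ are thick and contain all projective and all injective modules \cite[Section 3]{bel}.

\medskip
\noindent{\bf Complexes.} The shift is denoted by $\Sigma$ and the derived category of $A$ by $\mathbf D(A)$. We repeatedly use the following standard fact. If $Y$ is a direct sum of bounded below complexes of free modules, then $Y\otimes-$ and $\Hom(Y,-)$ preserve quasi-isomorphisms.

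\section{A characterization of uniformly weakly Gorenstein Artin algebras}

The aim of this section is to prove Theorem \ref{introchar} and to compare the resulting class with the virtually Gorenstein algebras. We use one result on filtrations.

\begin{lem}\label{filt}{\rm(\cite[Corollary 1.14(ii)]{ms}; see also \cite[Lemma 2.5]{li}).}
Let $\Y$ be a set of finitely presented modules which contains the regular module. A finitely presented module belongs to ${}^\perp(\Y^\perp)$ if and only if it belongs to $\add(\filt\Y)$.
\end{lem}

\begin{nota}
Fix a projective cover and write
\[
0\longrightarrow K\longrightarrow Q\longrightarrow D\Lambda\longrightarrow0,
\]
so that $K=\Omega D\Lambda$. Put $\X=\{D\Lambda\}\cup\{\Omega^{-i}\Lambda:i\geq0\}$, where the cosyzygies come from a minimal injective resolution. All these modules are finitely generated. Since
\[
\Ext^1_\Lambda(M,\Omega^{-i}\Lambda)\cong\Ext^{i+1}_\Lambda(M,\Lambda),
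\]
the class ${}^\perp\X$ consists of the semi-Gorenstein-projective modules.
\end{nota}

For finitely generated modules, the analogue of the equivalence of (1) and (2) below is in \cite[Theorem 1.2]{rz1}.

\begin{thm}\label{char}
The following conditions are equivalent.
\begin{itemize}
\item[$(1)$] ${}^\perp\X=\GP$.
\item[$(2)$] Every module in ${}^\perp\X$ is torsionless.
\item[$(3)$] There is $n\geq1$ such that every module $M$ with $\Ext^i_\Lambda(M,\Lambda)=0$ for $1\leq i\leq n$ is torsionless.
\item[$(4)$] $K\in\add(\filt\X)$.
\end{itemize}
\end{thm}

\begin{proof}
$(1)\Rightarrow(4)$. For a finitely generated right module $X$ and any left module $N$ we have
\[
\Ext^1_\Lambda(DN,X)\cong D\Tor_1^\Lambda(DN,DX)\cong DD\Ext^1_{\Lambda^{\rm op}}(DX,N).
\]
Let $N\in(D\X)^\perp$. The formula gives $DN\in{}^\perp\X=\GP$. The thick class $\GP^\perp$ contains $Q$ and $D\Lambda$, hence $K$. Thus $\Ext^1_\Lambda(DN,K)=0$, and the formula gives $\Ext^1_{\Lambda^{\rm op}}(DK,N)=0$. We have shown that $DK\in{}^\perp((D\X)^\perp)$. The set $D\X$ contains the regular left module, so $DK\in\add(\filt D\X)$ by Lemma \ref{filt}. Now apply $D$.

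$(4)\Rightarrow(3)$. Choose $n\geq1$ such that $K$ is a summand of a finite iterated extension of $D\Lambda$ and the $\Omega^{-i}\Lambda$ with $i<n$. If $\Ext^i_\Lambda(M,\Lambda)=0$ for $1\leq i\leq n$, then $\Ext^1_\Lambda(M,K)=0$. So every map $M\to D\Lambda$ factors through $Q$. Since $D\Lambda$ is a cogenerator, $M$ is torsionless.

$(3)\Rightarrow(2)$ is clear.

$(2)\Rightarrow(1)$. Let $M\in{}^\perp\X$. The evaluation map gives an exact sequence
\[
0\longrightarrow M\longrightarrow\Lambda^{\Hom_\Lambda(M,\Lambda)}\longrightarrow M'\longrightarrow0
\]
with projective middle term, and every map $M\to\Lambda$ extends to the middle term. The long exact sequence shows that $M'\in{}^\perp\X$. Repeat the construction, and splice the resulting coresolution with a projective resolution of $M$. We get an acyclic complex of projective modules which remains acyclic under $\Hom_\Lambda(-,\Lambda)$. It is a complete projective resolution, because every projective module is a summand of a product of copies of $\Lambda$. So $M\in\GP$.
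\end{proof}

Together with \cite[Theorem 3.8]{li}, this gives a bounded form of \cite[Corollary 3.12]{li}.

\begin{cor}
Let $\Lambda$ be uniformly weakly Gorenstein, for instance virtually Gorenstein. Then there is an integer $n$ such that every nonzero module $M$ satisfies $\Ext^i_\Lambda(M,\Lambda)\neq0$ for some $0\leq i\leq n$.
\end{cor}

\begin{proof}
Take $n$ as in Theorem \ref{char}(3). A torsionless module $M$ with $\Hom_\Lambda(M,\Lambda)=0$ is zero.
\end{proof}

A Frobenius tensor factor has no effect on the property.

\begin{prop}\label{frob}
Let $A$ be a finite-dimensional $k$-algebra and $B$ a nonzero Frobenius $k$-algebra. Then $A\otimes_kB$ is uniformly weakly Gorenstein if and only if $A$ is.
\end{prop}

\begin{proof}
Put $\Lambda=A\otimes_kB$. It is free over $A$, and $\Lambda\cong\Hom_A(\Lambda,A)$ as a $\Lambda$-module. Hence $\Ext^i_\Lambda(M,\Lambda)\cong\Ext^i_A(M,A)$ for every $\Lambda$-module $M$ and all $i\geq0$. So $M$ is semi-Gorenstein-projective over $\Lambda$ if and only if it is so over $A$. The same holds for being torsionless, since the kernel of an $A$-linear map $M\to A$ contains the kernel of the corresponding $\Lambda$-linear map $M\to\Lambda$.

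Thus condition (2) of Theorem \ref{char} passes from $A$ to $\Lambda$. For the converse, given a semi-Gorenstein-projective $A$-module $N$, apply condition (2) for $\Lambda$ to $N\otimes_kB$.
\end{proof}

So the converse of Li's theorem is false.

\begin{exm}\label{six}
The algebra $\Lambda=k[x,y]/(x,y)^2\otimes_kk[t]/(t^2)$ is uniformly weakly Gorenstein but not virtually Gorenstein.
\end{exm}

\begin{proof}
For $A=k[x,y]/(x,y)^2$ we have $\Omega DA\cong k^3\cong\Omega^{-1}A$. The first claim follows from Theorem \ref{char} and Proposition \ref{frob}.

Over a virtually Gorenstein algebra, the finitely generated Gorenstein projective modules form a contravariantly finite subcategory \cite[Theorem 8.2]{bel}. Over a commutative Artinian local ring this happens only if the ring is Gorenstein or all these modules are free \cite{cpst}. But $\Lambda$ is not Gorenstein, and $\Lambda/t\Lambda$ is Gorenstein projective and not free.
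\end{proof}

The next observation shows that the results of \cite{li} do not extend to the Finitistic Dimension Conjecture.

\begin{prop}\label{fdc}
For every finite-dimensional $k$-algebra $\Gamma$ there is a virtually Gorenstein $k$-algebra $\Lambda$ with $\operatorname{findim}\Lambda\geq\operatorname{findim}\Gamma$, over which every Gorenstein projective module is projective.
\end{prop}

\begin{proof}
Put $S=\Gamma/\rad\Gamma$ and $\Lambda=\left(\begin{smallmatrix}k&S\\0&\Gamma\end{smallmatrix}\right)$, with diagonal idempotents $e_1,e_2$. The factor algebra $\Gamma$ is isomorphic to $e_2\Lambda$ as a $\Lambda$-module. Hence a $\Gamma$-module has the same projective dimension over $\Gamma$ and over $\Lambda$, which gives the inequality.

The top $S_1$ of $e_1\Lambda$ is the injective module $D(\Lambda e_1)$, and there is an exact sequence $0\to S\to e_1\Lambda\to S_1\to0$. So the thick classes $\GP^\perp$ and ${}^\perp\GI$ contain all simple $\Lambda$-modules. It follows that the modules in $\GP$ are projective and those in $\GI$ are injective. Thus $\GP^\perp$ and ${}^\perp\GI$ both consist of all modules.
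\end{proof}

\begin{rem}\label{status}
By \cite{oa1} there is a finite-dimensional complex algebra of infinite little finitistic dimension. By Proposition \ref{fdc} there is a virtually Gorenstein one. The counterexample of \cite{oa2} to Tachikawa's Second Conjecture is symmetric, hence virtually Gorenstein. It also violates the Auslander--Reiten Conjecture and the Gorenstein Projective Conjecture. Thus, of the classical conjectures listed in \cite{li}, those which hold for all virtually Gorenstein algebras are precisely the ones proved there for that class.
\end{rem}

\section{Tensor products of non-Gorenstein commutative algebras are not uniformly weakly Gorenstein}

We first treat a single algebra. The goal is a complex which becomes acyclic when tensored with the dualizing complex, and which has the residue field as a direct summand in the derived category.

\begin{nota}\label{setup}
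Let $A$ be a finitely generated commutative $k$-algebra, and let $\m$ be a maximal ideal such that $A_\m$ is not Gorenstein. Put $\kappa=A/\m$. Until the end of Lemma \ref{extend}, tensor products and Hom complexes are taken over $A$.

Write $A$ as a quotient of a polynomial $k$-algebra $S$. Let $\omega=\omega_A$ be a bounded complex of injective $A$-modules representing $\RHom_S(A,S)$. This is a dualizing complex: its homology is finitely generated, and $A\to\Hom(\omega,\omega)$ is a quasi-isomorphism. Choose resolutions
\[
\pi:F\longrightarrow\omega\qquad\text{and}\qquad P\longrightarrow\kappa
\]
by bounded below complexes of finitely generated free modules, and put $F^*=\Hom(F,A)$. Define
\[
E=\cone\bigl({\rm ev}:F^*\otimes F\longrightarrow A\bigr).
\]
For a complex $Y$, let $\eta_Y:Y\to E\otimes Y$ be induced by the inclusion $A\to E$. Finally, let $\mathscr P$ be the class of countable direct sums of shifts of $P$.
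\end{nota}

Tensoring with $E$ is an explicit form of localization away from the compact object $F^*$ in the homotopy category of projective modules; compare \cite{ik,jor}. We prove the properties we need directly. The assumption on $A_\m$ enters only through the following lemma.

\begin{lem}\label{ghost}
Let $L$ be a bounded complex of finitely generated free modules. Every morphism $\varphi:\omega\to L$ in $\mathbf D(A)$ induces the zero map $H(\kappa\lt\omega)\to H(\kappa\lt L)$.
\end{lem}

\begin{proof}
The unit $L\to\RHom(\omega,L\lt\omega)$ is an isomorphism for $L=A$, and hence for every $L$ as in the statement. By adjunction, the map
\[
\Hom_{\mathbf D(A)}(\omega,L)\longrightarrow\Hom_{\mathbf D(A)}(\omega\lt\omega,L\lt\omega),\qquad\psi\longmapsto\psi\otimes1,
\]
is bijective. Let $s$ be the symmetry of $\omega\lt\omega$. We obtain a morphism $\psi:\omega\to L$ with $(\varphi\otimes1)s=\psi\otimes1$.

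The functor $H(\kappa\lt-)$ takes derived tensor products to tensor products of graded $\kappa$-vector spaces, and it respects the symmetry. So all homogeneous $a,b\in H(\kappa\lt\omega)$ satisfy
\[
\pm\,\varphi_*(b)\otimes a=\psi_*(a)\otimes b.
\]
Suppose that $\varphi_*(b)\neq0$ for some $b$. Then every homogeneous $a$ is a multiple of $b$, so $H(\kappa\lt\omega)$ is one-dimensional. The minimal free resolution of $\omega_\m$ is therefore a shift of $A_\m$. Thus $A_\m$ has finite injective dimension, contrary to our assumption.
\end{proof}

We now prove three lemmas about $E$.

\begin{lem}\label{kill}
The complex $\omega\otimes E\otimes Y$ is acyclic for every $Y\in\mathscr P$.
\end{lem}

\begin{proof}
It suffices to show that $E\otimes\omega$ is acyclic. Since $\omega$ is bounded, $F^*\otimes\omega\cong\Hom(F,\omega)$. Under this isomorphism ${\rm ev}\otimes\omega$ becomes the evaluation map
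\[
\varepsilon:\Hom(F,\omega)\otimes F\longrightarrow\omega.
\]
The map $A\to\Hom(F,\omega)$ with $1\mapsto\pi$ is a quasi-isomorphism. Hence so is the induced map $F\to\Hom(F,\omega)\otimes F$. Its composite with $\varepsilon$ is $\pi$. Therefore $\varepsilon$ is a quasi-isomorphism, and its cone is acyclic.
\end{proof}

\begin{lem}\label{split}
For every $Y\in\mathscr P$ there are $Y^+\in\mathscr P$ and a chain map $\iota:Y^+\to E\otimes Y$ such that
\[
(\eta_Y,\iota):Y\oplus Y^+\longrightarrow E\otimes Y
\]
is a quasi-isomorphism.
\end{lem}

\begin{proof}
We may assume that $Y=P$. We first show that $H_0(\eta_P)$ is injective. Equivalently, we show that ${\rm ev}\otimes P:F^*\otimes F\otimes P\to P$ is zero on $H_0$.

Let $z$ be a cycle of degree zero in $F^*\otimes F\otimes P$. It is a finite sum of elementary tensors. So it lies in $F^*\otimes L$, where $L$ is the subcomplex of $F\otimes P$ formed by the terms of degree at most some integer $r$. This $L$ is a bounded complex of finitely generated free modules. Hence $F^*\otimes L\cong\Hom(F,L)$, and $z$ corresponds to a chain map $\varphi:F\to L$.

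By Lemma \ref{ghost}, the map $\kappa\otimes\varphi$ is zero on homology. Since $\kappa$ is a field, it is null-homotopic. In other words, the image of $z$ in
\[
\kappa\otimes F^*\otimes L\cong\Hom_\kappa(\kappa\otimes F,\kappa\otimes L)
\]
is a boundary. Consequently the image of $({\rm ev}\otimes P)(z)$ in $\kappa\otimes P$ is a boundary. The augmentation $P\to\kappa$ factors through $\kappa\otimes P$, so it kills $({\rm ev}\otimes P)(z)$. This proves that $H_0(\eta_P)$ is injective.

Next choose a semi-free resolution $\widetilde E\to E$. There are quasi-isomorphisms
\[
E\otimes P\longleftarrow\widetilde E\otimes P\longrightarrow\widetilde E\otimes\kappa.
\]
The last complex is a complex of $\kappa$-vector spaces. So $E\otimes P$ is isomorphic in $\mathbf D(A)$ to a direct sum of shifts of $\kappa$. In particular $H(E\otimes P)$ is a graded $\kappa$-vector space, and each class of degree $i$ is the image of $1$ under a morphism $\Sigma^i\kappa\to E\otimes P$ in $\mathbf D(A)$. Such a morphism is represented by a chain map $\Sigma^iP\to E\otimes P$.

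Extend the nonzero class $H_0(\eta_P)(1)$ to a homogeneous basis of $H(E\otimes P)$. This basis is countable, because $A$ is Noetherian and $E\otimes P$ is countably generated. The chain maps belonging to the added basis elements give $Y^+$ and $\iota$.
\end{proof}

\begin{lem}\label{extend}
Let $X$ be a complex of free modules such that $\omega\otimes X$ is acyclic, and let $Y\in\mathscr P$. Then every chain map $Y\to X$ is homotopic to $\alpha\eta_Y$ for some chain map $\alpha:E\otimes Y\to X$.
\end{lem}

\begin{proof}
The complex $E\otimes Y$ is the cone of a map $F^*\otimes F\otimes Y\to Y$. So it is enough to show that
\[
\Hom(F^*\otimes F\otimes Y,X)\cong\Hom\bigl(F\otimes Y,\Hom(F^*,X)\bigr)
\]
is acyclic. This follows once $\Hom(F^*,X)$ is acyclic.

Write $\widehat\otimes$ for the tensor product of complexes formed with direct products. As the terms of $F$ are finitely generated and free, $\Hom(F^*,X)\cong F\mathbin{\widehat\otimes}X$. The complex $C=\cone(\pi)$ is acyclic and bounded below, and $C\otimes X_j$ is acyclic for every $j$. Hence $C\mathbin{\widehat\otimes}X$ is acyclic by \cite[Lemma 2.7.3]{wei}. Indeed, given a cycle, one constructs the components of a preimage one at a time, starting from the lowest degree of $C$. So $F\mathbin{\widehat\otimes}X$ is quasi-isomorphic to $\omega\mathbin{\widehat\otimes}X$. Since $\omega$ is bounded, the latter is the acyclic complex $\omega\otimes X$.
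\end{proof}

Over $A$ itself one cannot in general get rid of the extra summand $Y^+$ in Lemma \ref{split}, as the algebra $k[x,y]/(x,y)^2$ shows. With two factors, all the extra summands can be made to cancel. The construction is loosely analogous to the Golod property of products of independent ideals \cite{hs}.

\begin{thm}\label{main}
Let $A$ and $B$ be finitely generated commutative $k$-algebras, with maximal ideals $\m$ and $\n$ such that $A_\m$ and $B_\n$ are not Gorenstein. Put $R=A\otimes_kB$. There is a complex $T$ of countably generated free $R$-modules with the following properties.
\begin{itemize}
\item[$(1)$] $H_0(T)\cong A/\m\otimes_kB/\n$, and $H_i(T)=0$ for $i\neq0$.
\item[$(2)$] $\Hom_R(T,Q)$ is acyclic for every projective $R$-module $Q$.
\item[$(3)$] The module $M=\coker(T_1\to T_0)$ is semi-Gorenstein-projective, and the kernel of $M\to\Hom_R(\Hom_R(M,R),R)$ is isomorphic to $A/\m\otimes_kB/\n$.
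\end{itemize}
In particular, $M$ is not torsionless and $R$ is not uniformly weakly Gorenstein.
\end{thm}

\begin{proof}
Use Notation \ref{setup} for $A$, and the same notation with primes for $B$. Start with $Y_0=P$ and apply Lemma \ref{split} repeatedly. For $n\geq0$ we get complexes $Y_n\in\mathscr P$ and $X_n=E\otimes_AY_n$, together with quasi-isomorphisms
\[
(\eta_n,\iota_n):Y_n\oplus Y_{n+1}\longrightarrow X_n.
\]
In the same way we get $Y'_n$, $X'_n$, $\eta'_n$ and $\iota'_n$ over $B$. Put $U_n=H(Y_n)$ and $V_n=H(Y'_n)$. We use the quasi-isomorphisms to identify
\[
H(X_n)=U_n\oplus U_{n+1},\qquad H(X'_n)=V_n\oplus V_{n+1}.
\]
Here $U_0=A/\m$ and $V_0=B/\n$, both in degree zero.

By Lemmas \ref{kill} and \ref{extend}, there are chain maps $\alpha_n:X'_{n+1}\to X'_n$ with $\alpha_n\eta'_{n+1}$ homotopic to $\iota'_n$. Thus
\[
H(\alpha_n):V_{n+1}\oplus V_{n+2}\longrightarrow V_n\oplus V_{n+1}
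\]
restricts on the first summand to the inclusion of $V_{n+1}$.

Form the following complexes of countably generated free $R$-modules:
\[
W=\bigoplus_{n\geq0}X_n\otimes_kX'_n,\qquad
W^{(1)}=\bigoplus_{n\geq0}X_n\otimes_kY'_n,\qquad
W^{(2)}=\bigoplus_{n\geq0}Y_n\otimes_kX'_n.
\]
Define chain maps $f:W^{(1)}\to W$ and $g:W^{(2)}\to W$ on the $n$th summands by
\[
f=1\otimes\eta'_n,\qquad g=\eta_n\otimes1+\iota_{n-1}\otimes\alpha_{n-1}.
\]
The second term of $g$ has values in $X_{n-1}\otimes_kX'_{n-1}$, and it is omitted when $n=0$. Set
\[
T=\Sigma^{-1}\cone\bigl((f,g):W^{(1)}\oplus W^{(2)}\longrightarrow W\bigr).
\]

(1). We use the K\"unneth formula over $k$. Put
\[
G=\bigoplus_{n\geq0}U_n\otimes_kV_{n+1},\qquad G'=\bigoplus_{n\geq1}U_n\otimes_kV_n.
\]
The map $H(f)$ is injective, and
\begin{align*}
\coker H(f)&=\bigoplus_{n\geq0}(U_n\oplus U_{n+1})\otimes_kV_{n+1}=G\oplus G',\\
H(W^{(2)})&=\bigoplus_{n\geq0}U_n\otimes_k(V_n\oplus V_{n+1})=(U_0\otimes_kV_0)\oplus G\oplus G'.
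\end{align*}
Let $\bar g:H(W^{(2)})\to\coker H(f)$ be induced by $g$.

On $U_n\otimes_kV_n$, the first term of $g$ has values in the image of $H(f)$, so it contributes nothing to $\bar g$. For $n\geq1$ the second term maps $U_n\otimes_kV_n$ identically onto the corresponding summand of $G'$. Hence $\bar g$ is zero on $U_0\otimes_kV_0$ and is the identity on $G'$.

On $U_n\otimes_kV_{n+1}$, the first term of $g$ is the identity onto the corresponding summand of $G$. The second term, if present, has values in $U_n\otimes_kH(X'_{n-1})$, whose image in $\coker H(f)$ lies in $G'$.

With respect to the displayed decompositions we therefore have
\[
\bar g=\begin{pmatrix}0&1_G&0\\0&*&1_{G'}\end{pmatrix}.
\]
So $\bar g$ is surjective with kernel $U_0\otimes_kV_0$. It follows that $(f,g)$ is surjective on homology, with kernel isomorphic to $U_0\otimes_kV_0$. The long exact sequence of the cone now gives (1).

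(2). Put $\theta=\omega_A\otimes_k\omega_B$. For complexes $Z$ over $A$ and $Z'$ over $B$ we have
\[
\theta\otimes_R(Z\otimes_kZ')\cong(\omega_A\otimes_AZ)\otimes_k(\omega_B\otimes_BZ').
\]
Every summand of $W$, $W^{(1)}$ and $W^{(2)}$ has a factor $X_n$ or $X'_n$. By Lemma \ref{kill} and the K\"unneth formula, $\theta\otimes_RT$ is acyclic.

If $S$ and $S'$ are the polynomial algebras chosen for $A$ and $B$, then $\theta$ represents $\RHom_{S\otimes_kS'}(R,S\otimes_kS')$. So there is a quasi-isomorphism $\theta\to\omega_R$, where $\omega_R$ is a dualizing complex of $R$, taken to be a bounded complex of injective modules. Its cone is bounded and acyclic, and the terms of $T$ are free. Hence $\omega_R\otimes_RT$ is acyclic too.

Let $Q$ be projective. Then $\omega_R\otimes_RQ$ is a bounded complex of injective modules, and the natural map
\[
Q\longrightarrow\Hom_R(\omega_R,\omega_R\otimes_RQ)
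\]
is a quasi-isomorphism. Indeed, this holds for $Q=R$. It then holds for all free modules, because $R$ is Noetherian and $\omega_R$ has bounded and finitely generated homology, and it passes to summands. The cone of this map is bounded and acyclic, so $\Hom_R(T,-)$ takes it to an acyclic complex. Thus $\Hom_R(T,Q)$ is quasi-isomorphic to
\[
\Hom_R(\omega_R\otimes_RT,\ \omega_R\otimes_RQ).
\]
This complex is acyclic, since the first argument is acyclic and the second is a bounded complex of injective modules.

(3). By (1), the terms $T_i$ with $i\geq0$ form a free resolution of $M$, and there is an exact sequence
\[
0\longrightarrow H_0(T)\longrightarrow M\longrightarrow T_{-1}.
\]
By (2) in positive degrees, $M$ is semi-Gorenstein-projective. By (2) in degree zero, every map $M\to R$ factors through $T_{-1}$ and so vanishes on $H_0(T)$. As $T_{-1}$ is free, the intersection of the kernels of all maps $M\to R$ is exactly $H_0(T)$.
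\end{proof}

\begin{cor}\label{env}
For a finitely generated commutative $k$-algebra $A$, the following conditions are equivalent.
\begin{itemize}
\item[$(1)$] $A$ is Gorenstein.
\item[$(2)$] $A\otimes_kA$ is uniformly weakly Gorenstein.
\item[$(3)$] Every countably generated semi-Gorenstein-projective $A\otimes_kA$-module is torsionless.
\end{itemize}
\end{cor}

\begin{proof}
If $A$ is Gorenstein, then $A\otimes_kA$ is Gorenstein of finite Krull dimension. So each of its modules $M$ has finite Gorenstein projective dimension \cite[Section 11.5]{ej2}. For $M\neq0$, this dimension is the largest $i$ with $\Ext^i(M,Q)\neq0$ for some projective $Q$ \cite[Theorem 2.20]{hol}. Hence (1) implies (2). Clearly (2) implies (3), and (3) implies (1) by Theorem \ref{main}.
\end{proof}

For finite-dimensional commutative algebras we can say exactly when a tensor product has the property.

\begin{cor}
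Let $A$ and $B$ be nonzero finite-dimensional commutative $k$-algebras. Then $A\otimes_kB$ is uniformly weakly Gorenstein if and only if one factor is self-injective and the other is uniformly weakly Gorenstein.
\end{cor}

\begin{proof}
For these algebras, being Gorenstein, self-injective and Frobenius are equivalent. Combine Theorem \ref{main} and Proposition \ref{frob}.
\end{proof}

The definition of a complete projective resolution imposes two exactness conditions in each degree. Over our algebras, none of them follows from the others.

\begin{cor}\label{indep}
Let $\Lambda=A\otimes_kB$, where $A$ and $B$ are finite-dimensional commutative $k$-algebras which are not self-injective. For any $I,J\subseteq\mathbb Z$ there is a complex $X$ of projective $\Lambda$-modules with
\[
\{i:H_i(X)\neq0\}=I\qquad\text{and}\qquad\{j:H^j(\Hom_\Lambda(X,\Lambda))\neq0\}=J.
\]
In particular, every set of positive integers has the form $\{j\geq1:\Ext^j_\Lambda(M,\Lambda)\neq0\}$ for some module $M$.
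\end{cor}

\begin{proof}
Let $T$ be as in Theorem \ref{main}. Then $T^*=\Hom_\Lambda(T,\Lambda)$ is an acyclic complex of projective modules. Since $D\Lambda$ is finitely presented, $T^*\otimes_\Lambda D\Lambda\cong\Hom_\Lambda(T,D\Lambda)\cong DT$. Hence
\[
\Hom_\Lambda(T^*,\Lambda)\cong D(T^*\otimes_\Lambda D\Lambda)\cong DDT,
\]
and this complex has nonzero homology exactly in degree zero. So
\[
X=\bigoplus_{i\in I}\Sigma^iT\ \oplus\ \bigoplus_{j\in J}\Sigma^jT^*
\]
has the required properties. For the last statement, take $I=\emptyset$ and $M=\coker(X_1\to X_0)$.
\end{proof}

The following example shows that the modules in Theorem \ref{main} cannot in general be chosen finitely generated.

\begin{exm}\label{nine}
Let $a,b\geq2$ and
\[
\Lambda=k[x_1,\dots,x_a]/(x_1,\dots,x_a)^2\otimes_kk[y_1,\dots,y_b]/(y_1,\dots,y_b)^2.
\]
Every finitely generated semi-Gorenstein-projective $\Lambda$-module is free, so $\Lambda$ is weakly Gorenstein. However, $\Lambda$ is not uniformly weakly Gorenstein. For $a=b=2$ it has dimension nine.
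\end{exm}

\begin{proof}
The algebra $\Lambda$ is local and not self-injective, and its radical $\mathfrak r$ satisfies $\mathfrak r^3=0$. Ringel and Zhang \cite{rz2} proved that if such an algebra has a non-projective finitely generated semi-Gorenstein-projective module, then
\[
\dim_k\mathfrak r^2=\dim_k\mathfrak r/\mathfrak r^2-1.
\]
Here this would say that $ab=a+b-1$, which is false for $a,b\geq2$. On the other hand, neither tensor factor is Gorenstein, so Theorem \ref{main} applies.
\end{proof}

\begin{rem}
By \cite[Theorem 3.8]{li} and Examples \ref{six} and \ref{nine}, both implications
\[
\text{virtually Gorenstein}\ \Longrightarrow\ \text{uniformly weakly Gorenstein}\ \Longrightarrow\ \text{weakly Gorenstein}
\]
are strict. This is so over every field, and already for commutative local algebras with radical cube zero.
\end{rem}

If $A$ and $B$ are non-Gorenstein finite-dimensional commutative local algebras with residue field $k$, then $DA\otimes_kB$ is a semidualizing $A\otimes_kB$-module which is neither free nor injective. We expect that the existence of such a module is all that matters.

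\begin{conj}
Let $R$ be a commutative Artinian local ring which is uniformly weakly Gorenstein. Then every semidualizing $R$-module is free or injective.
\end{conj}

\begin{thebibliography}{99}

\bibitem{bel} A. Beligiannis, Cohen--Macaulay modules, (co)torsion pairs and virtually Gorenstein algebras, {\it J. Algebra} 288 (2005), 137--211.

\bibitem{ber} A. Beligiannis, I. Reiten, Homological and homotopical aspects of torsion theories, {\it Mem. Amer. Math. Soc.} 188 (2007), no.~883.

\bibitem{cpst} L. W. Christensen, G. Piepmeyer, J. Striuli, R. Takahashi, Finite Gorenstein representation type implies simple singularity, {\it Adv. Math.} 218 (2008), 1012--1026.

\bibitem{ej1} E. E. Enochs, O. M. G. Jenda, Gorenstein injective and projective modules, {\it Math. Z.} 220 (1995), 611--633.

\bibitem{ej2} E. E. Enochs, O. M. G. Jenda, {\it Relative Homological Algebra}, de Gruyter, Berlin, 2000.

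\bibitem{em} H. Enomoto, R. Marczinzik, On the homological conjectures for Artin algebras, arXiv:2609.19172.

\bibitem{hs} J. Herzog, M. Steurich, Golodideale der Gestalt $\mathfrak a\cap\mathfrak b$, {\it J. Algebra} 58 (1979), 31--36.

\bibitem{hol} H. Holm, Gorenstein homological dimensions, {\it J. Pure Appl. Algebra} 189 (2004), 167--193.

\bibitem{ik} S. Iyengar, H. Krause, Acyclicity versus total acyclicity for complexes over Noetherian rings, {\it Doc. Math.} 11 (2006), 207--240.

\bibitem{js} D. A. Jorgensen, L. M. \c{S}ega, Independence of the total reflexivity conditions for modules, {\it Algebr. Represent. Theory} 9 (2006), 217--226.

\bibitem{jor} P. J{\o}rgensen, The homotopy category of complexes of projective modules, {\it Adv. Math.} 193 (2005), 223--232.

\bibitem{kim} K. Kimura, Y. Mifune, Y. Otake, R. Takahashi, On strongly G-regular rings, arXiv:2608.08228.

\bibitem{li} W. Li, Virtually Gorenstein Artin algebras are weakly Gorenstein, arXiv:2608.10049.

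\bibitem{ms} P. Moradifar, J. \v{S}aroch, Finitistic dimension conjectures via Gorenstein projective dimension, {\it J. Algebra} 591 (2022), 15--35.

\bibitem{oa1} OpenAI, An algebra of infinite little finitistic dimension, preprint (2026), github.com/openai/math.

\bibitem{oa2} OpenAI, A counterexample to Tachikawa's second conjecture, preprint (2026), github.com/openai/math.

\bibitem{rz1} C. M. Ringel, P. Zhang, Gorenstein-projective and semi-Gorenstein-projective modules, {\it Algebra Number Theory} 14 (2020), 1--36.

\bibitem{rz2} C. M. Ringel, P. Zhang, Gorenstein-projective modules over short local algebras, {\it J. Lond. Math. Soc.} (2) 106 (2022), 528--589.

\bibitem{wei} C. A. Weibel, {\it An Introduction to Homological Algebra}, Cambridge Univ. Press, Cambridge, 1994.

\end{thebibliography}
\end{document}
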